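\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Dic}{\operatorname{Dic}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[The infinite dicyclic group is not a $B$-group]{The infinite dicyclic group is not a $B$-group:\\ a converse to the locally quaternion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B07; Secondary 20B15, 05C25, 20E08}
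\keywords{$B$-group, primitive permutation group, generalized dicyclic group, minimax group, two-graph, Cayley graph}

\begin{abstract}
Call $G$ a $B$-group if all primitive overgroups of its regular representation are doubly transitive. Sutherland proved that the locally quaternion group $\Dic(C_{2^\infty},c)$ is a $B$-group. We prove a converse. If $A$ is an infinite abelian group, of any cardinality, whose torsion subgroup is a locally cyclic $2$-group, then $\Dic(A,c)$ is a $B$-group if and only if $A\cong C_{2^\infty}$. For arbitrary $A$ we exclude everything outside two explicit families. We also show that every countably infinite $B$-group has an abelian minimax subgroup of finite index, and that no infinite virtually cyclic group is a $B$-group. In particular the infinite dicyclic group is not one, which answers a question asked by Cameron and Johnson in 1987. The main tool is a rank three Cayley graph obtained by switching a graph on the ends of a tree along a homomorphism to the group of order two.
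\end{abstract}

\maketitle

\section{Introduction}

Following Wielandt \cite[\S25]{Wielandt}, we call $G$ a \emph{$B$-group} if a primitive permutation group can have a regular subgroup isomorphic to $G$ only when it is doubly transitive. For an abelian group $A$ with an involution $c$, put
\[
\Dic(A,c)=\langle A,b\mid b^2=c,\ b^{-1}ab=a^{-1}\ (a\in A)\rangle .
\]
Sutherland \cite[Theorem~1.1]{Sutherland} showed that countably infinite $B$-groups exist, by proving that $\Dic(C_{2^\infty},c)$ is one. We extend this to an equivalence, and restrict the possible $A$ in general. Minimax groups and their spectra are recalled in Section~\ref{ss:conv}.

\begin{theorem}\label{thm:main}
Let $A$ be an infinite abelian group, of any cardinality, with an involution $c$.
\begin{enumerate}
\item Suppose that the torsion subgroup of $A$ is a locally cyclic $2$-group. Then $\Dic(A,c)$ is a $B$-group if and only if $A\cong C_{2^\infty}$.
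\item In general, if $\Dic(A,c)$ is a $B$-group, then $A=T\times M$ with $T$ finite, and one of the following holds:
\begin{enumerate}
\item $M$ is a Pr\"ufer group;
\item $M$ is a directly indecomposable, $2$-divisible, torsion-free minimax group, and some odd prime divisor of $|T|$ lies outside the spectrum of $M$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The ``if'' in (1) is Sutherland's theorem, which we quote. Everything else is proved here. The same methods apply to groups that are not dicyclic.

\begin{theorem}\label{thm:structure}
Let $G$ be an infinite $B$-group that is countable or virtually abelian.
\begin{enumerate}
\item $G$ has an abelian minimax subgroup of finite index. In particular, $G$ is countable.
\item If $G$ is finitely generated, then each of its elements of infinite order is a product of squares.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cyclic}
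No infinite virtually cyclic group is a $B$-group. In particular, the infinite dicyclic group
\[
\langle a,b\mid b^4=1,\ b^{-1}ab=a^{-1}\rangle
\]
is not a $B$-group. Its Cayley graph with connection set
\[
\{a^kb^j: k\text{ odd},\ 1\le j\le3\}\ \cup\ \{a^k: k\ne0,\ k+v_3(k)\text{ even}\},
\]
where $v_3$ is the $3$-adic valuation, has a primitive automorphism group of rank three.
\end{corollary}

Cameron and Johnson left this group undecided in \cite[\S4]{CJ}. Cameron posed the question again in \cite[Problem~2.5]{Aspects}, and in \cite[\S6]{Around} he named the group as his best candidate for a countable $B$-group.

Our results do not classify all infinite $B$-groups, and we construct no new one. Section~\ref{s:boundary} lists the cases that remain.

\subsection{Idea of the proof}

The cosets of the members of a chain of subgroups form a tree, and the group acts regularly on a set of its ends. We build graphs on this set whose automorphism groups preserve the tree but none of the partitions into cosets.

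\begin{itemize}
\item \emph{One-sided chains.} A descending chain gives a tree with a root. Join two ends when their rays from the root share an odd number of edges. Moving the root an even distance changes this graph by a switching. We therefore switch in advance, along a homomorphism $\lambda\colon G\to\F_2$ that takes both values on every coset. After this the graph has the same description from every even vertex, and a back-and-forth argument gives automorphisms that move the root.
\item \emph{Two-sided chains.} A chain indexed by $\Z$, with all indices equal, gives a tree that admits a shift. The unswitched graph then already has a primitive automorphism group.
\item \emph{Finding the chains.} A countable $B$-group is covered by finitely many translates of square-root sets, and this makes it finite-by-abelian-by-finite. If the abelian section is not minimax, there is a two-sided chain with infinite indices. If it is minimax, the chain available depends on its behaviour at the prime $2$.
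\end{itemize}

Both constructions need an infinite descending chain of subgroups. The locally quaternion group has none.

\subsection{Structure of the paper}

Section~\ref{s:setup} contains the reduction to finite-by-abelian-by-finite groups. Section~\ref{s:one} treats one-sided chains, and Section~\ref{s:two} treats two-sided chains. The results stated above are deduced in Section~\ref{s:proof}. A reader interested only in the infinite dicyclic group needs Lemma~\ref{lem:rank3}, Theorem~\ref{thm:switch} and the last paragraph of Section~\ref{s:proof}.

\subsection{Historical remarks}

Cameron and Johnson \cite{CJ} gave two obstructions to being a countable $B$-group, one from the random graph and one from the product action of a wreath product. Sutherland \cite[Proposition~8.1]{Sutherland} extended the second to semidirect products. We use both (Theorem~\ref{thm:CJ}). Neither applies to the infinite dicyclic group.

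The closest earlier work is \cite{Sutherland}. Its arXiv record is also listed under the title \emph{Countably infinite $B$-groups: a dicyclic classification and structural restrictions}. We have had access only to the text entitled \emph{The locally quaternion group is a countable $B$-group}, and our references are to that text. The countable cases of Theorems~\ref{thm:main} and~\ref{thm:structure} may overlap with a revised version, and we claim no priority for anything proved there.

The combinatorial objects we use are known. Switching classes and two-graphs are surveyed in \cite{Seidel}. The two-graph behind Section~\ref{s:one} is an infinite form of the one that Cameron attaches to a tree with two-coloured internal vertices \cite{TwoGraphs}. The graphs of Section~\ref{s:two} are discrete relatives of Covington's $N$-free graph \cite{Covington}; see also \cite{Treelike}. Our contribution is to realize these objects as Cayley graphs, and in particular to choose the member of the switching class by a homomorphism. The reduction in Section~\ref{s:setup} rests on two theorems of B.~H.~Neumann \cite{Neumann1,Neumann2}. Related arguments about square roots, for finitely generated groups, appear in \cite{LS}.

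\subsection{Conventions}\label{ss:conv}

Cosets are right cosets. In $\Cay(G,S)$, the vertices $x$ and $y$ are adjacent when $xy^{-1}\in S$, so $G$ acts regularly by right multiplication. We put $\sqrt g=\{x:x^2=g\}$, and call this set \emph{non-principal} if $g\ne1$. For an abelian group $M$ written multiplicatively, $M^k$ is the subgroup of $k$th powers.

An abelian group is \emph{narrow} if it contains no direct product of infinitely many nontrivial subgroups. It satisfies the minimal condition if and only if it is the direct product of a finite group and finitely many Pr\"ufer groups. An abelian group $M$ is \emph{minimax} if $M/L$ satisfies the minimal condition for some finitely generated subgroup $L$. The \emph{spectrum} of $M$ is the finite set of primes $p$ for which $C_{p^\infty}$ occurs in $M/L$; it does not depend on $L$. We use the following standard facts; see \cite{Fuchs} or \cite[Chapter~4]{Robinson}.

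\begin{itemize}
\item A homomorphism from a subgroup of an abelian group into a divisible abelian group extends to the whole group. In particular, a divisible subgroup has a complement containing any given subgroup that meets it trivially.
\item Narrow groups are closed under subgroups and finite direct products. A narrow group is countable and has finite torsion-free rank. Its torsion subgroup satisfies the minimal condition and is a direct factor.
\item Minimax groups are narrow, and are closed under subgroups, quotients and abelian extensions. If $M$ is minimax, then $M/M^k$ is finite for $k\ge1$. A torsion-free minimax group of rank $r$ is isomorphic to a group between $\Z^r$ and $\Z[1/d]^r$, for some $d\ge1$.
\end{itemize}

\section{Setup and reduction}\label{s:setup}

Both of our constructions end with the following test.

\begin{lemma}[Rank three criterion]\label{lem:rank3}
Let $\Gamma$ be a Cayley graph of $G$. Suppose that $\Aut\Gamma$ is transitive on ordered edges and on ordered non-edges, and that $\Gamma$ and its complement each contain an induced path on three vertices. Then $\Aut\Gamma$ is primitive of rank three, and $G$ is not a $B$-group.
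\end{lemma}

\begin{proof}
The orbits of $\Aut\Gamma$ on ordered pairs are equality, adjacency and non-adjacency. A nontrivial invariant equivalence relation would be the union of equality with one of the other two. The induced paths show that neither union is a transitive relation.
\end{proof}

\begin{theorem}[The known obstructions]\label{thm:CJ}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem~3.1]{CJ}; see also \cite[Proposition~17]{Random})} A countably infinite $B$-group is the union of a finite set and finitely many translates of non-principal square-root sets.
\item \textup{(\cite[Proposition~4.1]{CJ}, \cite[Proposition~8.1]{Sutherland})} A semidirect product of two countably infinite groups is not a $B$-group.
\end{enumerate}
\end{theorem}

We quote two results of Neumann. If a group is covered by $N$ cosets of subgroups, then one of these subgroups has index at most $N$ \cite{Neumann2}. If the conjugacy classes of a group have bounded finite size, then its derived subgroup is finite \cite{Neumann1}.

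\begin{proposition}[Reduction]\label{prop:FC}
A countably infinite $B$-group $G$ has a normal subgroup $C$ of finite index whose derived subgroup $C'$ is finite.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:CJ}(1) we can write $G=\bigcup_{i=1}^n\sqrt{a_i}\,g_i$, where we allow $a_i=1$ in order to cover the finite set. Put $N=n\binom{n+1}{2}$, and let $E$ be the set of elements with at most $N$ conjugates.

We claim that among any elements $h_0,\dots,h_n$ there are two with $h_j^{-1}h_k\in E$ and $j<k$. Let $x\in G$. Two of the elements $xh_0,\dots,xh_n$, say $xh_j$ and $xh_k$ with $j<k$, lie in the same set $\sqrt{a_i}\,g_i$. Put
\[
y=xh_jg_i^{-1},\qquad z=g_ih_j^{-1}h_kg_i^{-1}.
\]
Then $(yz)^2=a_i=y^2$, so $y^{-1}zy=z^{-1}$. The elements that invert $z$ form one coset of $C_G(z)$. Hence $x$ lies in a coset of $C_G(z)$ that depends only on $(i,j,k)$. Thus $G$ is covered by at most $N$ such cosets, and one of the centralizers has index at most $N$. This proves the claim.

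By the claim there is a maximal family $h_1,\dots,h_m$ with $h_j^{-1}h_k\notin E$ for $j\ne k$, and it has $m\le n$. Maximality gives $G=\bigcup_jh_jE$. Let $C$ be the normal subgroup consisting of the elements with finitely many conjugates. It contains $E$, so it has finite index. If $h_je\in C$ with $e\in E$, then $h_j\in C$, and $h_je$ has at most $N\,|G:C_G(h_j)|$ conjugates. So the classes of $C$ have bounded size, and $C'$ is finite.
\end{proof}

\begin{lemma}[Large abelian subgroups]\label{lem:abelian}
Let $N$ be a group with $N'$ finite. If every abelian subgroup of $N$ is minimax, then $N$ has an abelian subgroup of finite index.
\end{lemma}

\begin{proof}
The subgroup $N_1=C_N(N')$ has finite index, and $N_1'$ is central in $N_1$. Let $W$ be a maximal abelian subgroup of $N_1$. The map sending $x$ to $(w\mapsto[w,x])$ is a homomorphism $N_1\to\Hom(W,N_1')$, with kernel $C_{N_1}(W)=W$. Its target is finite, because $W/W^k$ is finite for $k=|N_1'|$.
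\end{proof}

\section{One-sided chains: switching along a homomorphism}\label{s:one}

\begin{theorem}[Switching obstruction]\label{thm:switch}
Let $G$ be a countable group, and let $q_0,q_1\ge2$ be integers. Let $G=G_0>G_1>G_2>\cdots$ be subgroups with trivial intersection such that
\[
|G_0:G_1|=q_0+1,\qquad |G_n:G_{n+1}|=q_{\,n\bmod2}\quad(n\ge1).
\]
Let $\lambda\colon G\to\F_2$ be a homomorphism that is nonzero on every $G_n$. For $g\ne1$, let $\ell(g)$ be the largest $n$ with $g\in G_n$, and put
\[
\Gamma=\Cay\bigl(G,\{g\ne1:\ell(g)+\lambda(g)\equiv1\pmod2\}\bigr).
\]
Then $\Aut\Gamma$ is primitive of rank three. In particular, $G$ is not a $B$-group.
\end{theorem}

The subgroups $G_n$ need not be normal. The proof rewrites adjacency from the point of view of an arbitrary even vertex of the coset tree, and then matches any two such points of view.

\begin{proof}
The connection set is inverse-closed, since $\ell$ and $\lambda$ are invariant under inversion. For distinct $x,y\in G$, let $E(x,y)\in\F_2$ be $1$ if $x$ and $y$ are adjacent, and $0$ otherwise.

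\emph{Step 1: the tree.} Let $\mathcal T$ be the tree whose vertices are the cosets $G_nx$, with $G_nx$ joined to $G_{n+1}x$. Write $d$ for its metric and $o$ for the vertex $G_0$. Call a vertex \emph{even} or \emph{odd} according to its distance from $o$. Even vertices have degree $q_0+1$, and odd vertices have degree $q_1+1$.

We identify $x\in G$ with the end defined by the ray $G_0x,G_1x,\dots$. Distinct elements give distinct ends, because $\bigcap G_n=1$. For a vertex $\nu$, and for vertices or ends $\xi,\eta$, let $(\xi|\eta)_\nu$ be the number of edges common to the paths from $\nu$ to $\xi$ and from $\nu$ to $\eta$. Then $(x|y)_o=\ell(xy^{-1})$, so
\begin{equation}\label{eq:root}
E(x,y)\equiv(x|y)_o+\lambda(x)+\lambda(y)\pmod2 .
\end{equation}

\emph{Step 2: changing the root.} For vertices $\xi,\eta$ we have
\[
2(\xi|\eta)_\nu=d(\nu,\xi)+d(\nu,\eta)-d(\xi,\eta),\qquad
d(\nu,\xi)=d(o,\xi)+d(o,\nu)-2(\xi|\nu)_o .
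\]
Taking $\xi$ and $\eta$ far along the rays to distinct $x,y\in G$, we obtain
\[
(x|y)_\nu=(x|y)_o+d(o,\nu)-(x|\nu)_o-(y|\nu)_o .
\]
For an even vertex $\nu$, define $\lambda_\nu(x)=\lambda(x)+(x|\nu)_o\in\F_2$. Then \eqref{eq:root} becomes
\begin{equation}\label{eq:anyroot}
E(x,y)\equiv(x|y)_\nu+\lambda_\nu(x)+\lambda_\nu(y)\pmod2\qquad(\nu\text{ even}).
\end{equation}

\emph{Step 3: both labels occur in every direction.} Let $\nu$ be even, and let $\mu$ be any vertex. We claim that $\lambda_\nu$ takes both values on the set of $x\in G$ whose ray from $\nu$ passes through $\mu$.

Extend the path from $\nu$ to $\mu$ to a ray. This ray eventually moves away from $o$, so the set in question contains a coset $G_nx_0$ with $n>d(o,\nu)$. On this coset $(x|\nu)_o$ is constant, while $\lambda$ takes both values. This proves the claim.

\emph{Step 4: back and forth.} Fix even vertices $\nu,\nu'$ and $\varepsilon\in\F_2$. Call an injective map $f$ from a subset of $G$ into $G$ \emph{admissible} if
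\[
(f(x)|f(y))_{\nu'}=(x|y)_\nu,\qquad \lambda_{\nu'}(f(x))=\lambda_\nu(x)+\varepsilon
\]
for all $x,y$ in its domain. By \eqref{eq:anyroot}, an admissible permutation of $G$ is an automorphism of $\Gamma$. We show that an admissible map $f$ with finite nonempty domain $X$ extends to any given $z\notin X$.

Let $n=\max_{x\in X}(x|z)_\nu$, attained at $x_0$. Let $\mu$ be the vertex at distance $n$ from $\nu$ on the ray to $x_0$. Let $\mu'$ be the vertex at distance $n$ from $\nu'$ on the ray to $f(x_0)$. Since $\nu$ and $\nu'$ are both even, the number of edges at $\mu$ leading away from $\nu$ equals the number of edges at $\mu'$ leading away from $\nu'$.

Call such an edge at $\mu$ \emph{occupied} if it lies on the ray from $\nu$ to a point of $X$. Define occupied edges at $\mu'$ in the same way, using $\nu'$ and $f(X)$. The occupied edges at $\mu$ correspond to the classes of $\{x\in X:(x_0|x)_\nu\ge n\}$ under the equivalence relation $(x|x')_\nu>n$. So $\mu$ and $\mu'$ have equally many occupied edges. By the choice of $n$, the edge at $\mu$ leading to $z$ is unoccupied. Hence $\mu'$ also has an unoccupied edge.

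By Step~3 there is a point $z'\in G$ beyond that edge with $\lambda_{\nu'}(z')=\lambda_\nu(z)+\varepsilon$. For every $x\in X$,
\[
(z'|f(x))_{\nu'}=\min\{n,(f(x_0)|f(x))_{\nu'}\}=\min\{n,(x_0|x)_\nu\}=(z|x)_\nu .
\]
So $z\mapsto z'$ extends $f$ admissibly. The same argument applies to $f^{-1}$, with $\nu$ and $\nu'$ exchanged. As $G$ is countable, alternating the two extensions produces an admissible permutation of $G$ extending $f$.

\emph{Step 5: rank three.} Let $(x,y)$ and $(x',y')$ be pairs of distinct points with $E(x,y)=E(x',y')$. Choose an even vertex $\nu$ on the line joining the ends $x$ and $y$, and an even vertex $\nu'$ on the line joining $x'$ and $y'$. Then $(x|y)_\nu=(x'|y')_{\nu'}=0$, and \eqref{eq:anyroot} gives
\[
\lambda_\nu(x)+\lambda_\nu(y)=\lambda_{\nu'}(x')+\lambda_{\nu'}(y').
\]
So the map $x\mapsto x'$, $y\mapsto y'$ is admissible for $\varepsilon=\lambda_\nu(x)+\lambda_{\nu'}(x')$. By Step~4 it extends to an automorphism of $\Gamma$.

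\emph{Step 6: the induced paths.} Choose $x,y,z$ in three different cosets of $G_1$, with $\lambda$-values $0,1,0$. By \eqref{eq:root} they form an induced path in $\Gamma$. Next choose $x,z$ in one coset of $G_1$ but in different cosets of $G_2$, and $y$ in another coset of $G_1$, all with $\lambda$-value $0$. These form an induced path in the complement. Lemma~\ref{lem:rank3} now applies.
\end{proof}

\begin{remark}
If three ends have median $\mu$, then the sum of their three values of $E$ is congruent to $d(o,\mu)$. So the two-graph of $\Gamma$ consists of the triples with odd median, whatever $\lambda$ is. The homomorphism only selects a member of the switching class. The hypothesis on $\lambda$ is what makes Step~3 work.
\end{remark}

\begin{proposition}[Chains of odd index]\label{prop:odd}
Let $M$ be a torsion-free abelian minimax subgroup of finite even index in $G$. If some homomorphism $\lambda\colon G\to\F_2$ is nonzero on $M$, then $G$ is not a $B$-group.
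\end{proposition}

\begin{proof}
Write $M$ additively, with $\Z^r\le M\le\Z[1/d]^r$ and $r\ge1$. Let $k>1$ be coprime to $d$. Multiplication by $k$ is bijective on $M/\Z^r$, so $M/kM\cong(\Z/k\Z)^r$. Also $\bigcap_nk^nM=0$.

Let $m=|G:M|$. Choose an odd integer $j>1$ such that $j$ and $q=mj-1$ are both coprime to $d$. This is possible by the Chinese remainder theorem: an odd prime dividing $d$ forbids at most two residues of $j$, and $q$ is odd because $m$ is even.

Let $G_1$ be a subgroup of index $j$ in $M$, so that $|G:G_1|=q+1$. Refine $M>qM>q^2M>\cdots$ to a chain $M=M_0>M_1>\cdots$ with all indices $q$, and put $G_{n+1}=G_1\cap M_n$. Since $q$ and $j$ are coprime, $|G_n:G_{n+1}|=q$ for $n\ge1$. The intersection of the chain is trivial. Each $G_n$ with $n\ge1$ has odd index in $M$, so $\lambda$ is nonzero on it. Apply Theorem~\ref{thm:switch} with $q_0=q_1=q$.
\end{proof}

\section{Two-sided chains}\label{s:two}

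\subsection{The shift}

\begin{theorem}[Shift obstruction]\label{thm:shift}
Let $(G_n)_{n\in\Z}$ be an ascending chain of subgroups of $G$, with union $G$ and trivial intersection. Suppose that all the indices $|G_{n+1}:G_n|$ equal the same cardinal $\kappa\ge2$. Suppose also that $G$ is countable, or that there are subgroups $B_n$ $(n<0)$ with $G_m=\bigoplus_{n\le m}B_n$ for every $m<0$. Then $G$ is not a $B$-group.
\end{theorem}

\begin{proof}
For $g\ne1$, let $h(g)$ be the least $n$ with $g\in G_n$. Put
\[
\Gamma=\Cay(G,\{g\ne1:h(g)\text{ is even}\}).
\]
Let $\Sigma$ be an abelian group of cardinality $\kappa$, and let $\Omega=\bigoplus_{n\in\Z}\Sigma$.

\emph{Coordinates.} Inside each coset of $G_n$, label the cosets of $G_{n-1}$ bijectively by $\Sigma$. Let $x_n$ be the label of $G_{n-1}x$. For $x\ne y$, the largest $n$ with $x_n\ne y_n$ is $h(xy^{-1})$. We choose the labels so that $x\mapsto(x_n)$ is a bijection from $G$ onto $\Omega$.

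If $G$ is countable, enumerate it starting with $1$. In each coset, give the label $0$ to the subcoset containing its first element. Then $x_n=0$ for large $n$, because $1\in G_{n-1}x$. Also $x_n=0$ for large negative $n$, because $x$ is then the first element of $G_nx$. Given $w\in\Omega$ supported in $(-N,N]$, follow the labels $w_N,\dots,w_{-N+1}$ down from $G_N$ to a coset of $G_{-N}$. The first element of that coset has coordinates $w$.

In the other case, for $n\ge0$ use any labelling in which $G_{n-1}$ has label $0$. For $n<0$ identify the set $B_n$ with $\Sigma$, the identity corresponding to $0$. Fix a representative $t$ of each coset of $G_{-1}$. For $x\in G_{-1}t$ and $n<0$, let $x_n$ be the $B_n$-component of $xt^{-1}$. This again gives a bijection onto $\Omega$.

\emph{Automorphisms.} Now $\Gamma$ is the graph on $\Omega$ in which two sequences are adjacent when the largest index at which they differ is even. Translations are automorphisms, as are the shift by two places and the permutations of the values in a single coordinate.

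Let $w\ne0$, with last nonzero entry $w_n$, and let $w'$ be $w$ with that entry replaced by $0$. Subtract $w'$ from each sequence that agrees with $w$ in all coordinates $\ge n$, and fix all other sequences. This automorphism fixes $0$ and sends $w$ to a sequence with a single nonzero entry.

Fix $\sigma\ne0$ in $\Sigma$, and let $e_n$ have the single nonzero entry $\sigma$, in place $n$. The automorphisms above map every ordered pair of distinct points to $(0,e_0)$ or $(0,e_1)$. Finally, $0,e_2,e_1$ is an induced path in $\Gamma$, and $0,e_1,e_0$ is an induced path in its complement. Apply Lemma~\ref{lem:rank3}.
\end{proof}

\subsection{Chains with infinite indices}

In the next two lemmas abelian groups are written additively. The first supplies the upper half of a chain, and the second supplies the lower half.

\begin{lemma}[Supports]\label{lem:supports}
Let $K$ be a finite group and $V$ a $\Z K$-module. Let $(U_i)_{i\in I}$ be a maximal independent family of nonzero cyclic submodules, and put $U_J=\bigoplus_{i\in J}U_i$ for $J\subseteq I$.
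\begin{enumerate}
\item There are submodules $V_J$ $(J\subseteq I)$, increasing with $J$, such that $V_J\cap U_I=U_J$, and such that every element of $V$ lies in $V_J$ for some finite $J$.
\item If the group $V$ is not narrow, then $I$ is infinite and $|I|=|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $U_i$ is a finitely generated abelian group, so it embeds in a narrow divisible group $D_i$. Extend the inclusion of $U_I$ in $D=\bigoplus_{i\in I}D_i$ to a group homomorphism $\phi\colon V\to D$. Put
\[
V_J=\Bigl\{v\in V:\phi(vk)\in\bigoplus_{i\in J}D_i\text{ for all }k\in K\Bigr\}.
\]
These submodules satisfy (1).

The submodule $V_\varnothing$ meets $U_I$ trivially, so it is zero by the maximality of the family. Hence $v\mapsto(\phi(vk))_{k\in K}$ embeds the group $V$ in a direct sum of $|K|$ copies of $D$. If $I$ is finite, then $V$ is narrow. If $I$ is infinite, then $|I|\le|V|\le|D|=|I|$.
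\end{proof}

\begin{lemma}[Descending chains]\label{lem:descending}
An abelian group $W$ that is not minimax has subgroups $W_1>W_2>\cdots$ with trivial intersection and with every index $|W_n:W_{n+1}|$ infinite.
\end{lemma}

\begin{proof}
Every countably infinite set has subsets $J_1\supset J_2\supset\cdots$ with empty intersection and with each $J_n\setminus J_{n+1}$ infinite. If $W$ contains an infinite direct sum of nonzero groups, take the partial sums over such sets.

Otherwise $W$ is narrow, so its torsion subgroup is minimax and has a complement $M$. Then $M$ is not minimax, and we may assume $\Z^r\le M\le\Q^r$. Each primary component of $M/\Z^r$ satisfies the minimal condition, so infinitely many of them are nonzero. For infinitely many odd primes $p$, choose $x_p\in M$ of order $p$ modulo $\Z^r$. Choose sets $J_n$ of these primes as above, and put
\[
M_n=\langle\Z^r,x_p:p\in J_n\rangle,\qquad W_n=2^nM_n .
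\]
Then $|W_n:W_{n+1}|\ge|M_n:M_{n+1}|$, which is infinite. The coordinates of the elements of $M_n$ have odd denominators, so $\bigcap_nW_n=0$.
\end{proof}

\begin{proposition}[Non-minimax groups]\label{prop:nonminimax}
Let $C$ be a normal subgroup of finite index in $G$, with $C'$ finite. Suppose that $G$ is countable or that $C$ is abelian. If $C/C'$ is not minimax, then $G$ is not a $B$-group.
\end{proposition}

\begin{proof}
Put $\kappa=|G|$ and $K=G/C$. We first choose a normal subgroup $Z$ of $G$, with $C'\le Z\le C$, such that $V=C/Z$ is not narrow. If $C/C'$ is not narrow, take $Z=C'$. This covers the uncountable case, where it gives $Z=1$. Otherwise $C/C'$ has finite torsion-free rank, and we take for $Z/C'$ a finitely generated $\Z K$-submodule with torsion quotient. That quotient fails the minimal condition, since $C/C'$ is not minimax, so it is not narrow.

Apply Lemma~\ref{lem:supports} to $V$, obtaining $|I|=\kappa$. Partition $I$ into sets $I_n$ $(n\in\Z)$ of cardinality $\kappa$, and put $J_n=\bigcup_{m\le n}I_m$.

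\emph{The upper half.} For $n\ge0$, let $N_n$ be the preimage of $V_{J_n}$ in $C$. These subgroups are normal in $G$, and their union is $C$. Let $E$ be a transversal for $C$ in $G$, and put $G_n=\langle N_n,E\rangle$. Then $\bigcup_nG_n=G$.

The group $G_n/N_n$ is finitely generated and virtually abelian, so its subgroup $(N_{n+1}\cap G_n)/N_n$ is finitely generated. On the other hand, the abelian group $N_{n+1}/N_n$ contains a copy of $U_{I_{n+1}}$, a direct sum of $\kappa$ nonzero groups. Hence $N_{n+1}\cap G_n$ has index $\kappa$ in $N_{n+1}$, and $|G_{n+1}:G_n|=\kappa$.

\emph{The lower half.} If $G$ is uncountable, then $V=C$. For $n<0$ put $B_n=U_{I_n}$ and $G_n=U_{J_n}$. All the remaining indices are $\kappa$, and the intersection of the chain is trivial.

Suppose that $G$ is countable. The abelian quotient $V_{J_0}$ of $N_0$ is not narrow, so $N_0$ has no abelian minimax subgroup of finite index. By Lemma~\ref{lem:abelian}, some abelian subgroup $W$ of $N_0$ is not minimax. Apply Lemma~\ref{lem:descending} to $W$, and put $G_{-n}=W_{n+1}$ for $n\ge1$. All the remaining indices are countably infinite, and the intersection is trivial.

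In both cases Theorem~\ref{thm:shift} applies.
\end{proof}

\subsection{Chains with finite indices}

\begin{proposition}[Absorbing the torsion]\label{prop:absorb}
Let $A=T\times M$, where $T$ is finite and contains an involution $c$, and $M$ is a torsion-free minimax group with spectrum $\pi$. If every prime divisor of $|T|$ lies in $\pi$, then $\Dic(A,c)$ is not a $B$-group.
\end{proposition}

\begin{proof}
Note that $2\in\pi$, and put $m=\prod_{p\in\pi}p$. Choose a finitely generated subgroup $L$ of $M$ with $M/L$ satisfying the minimal condition, and enlarge $L$ to absorb the finite direct factor of $M/L$. Then $L\ne1$, and $M/L=\prod_{p\in\pi}D_p$, where $D_p$ is a nontrivial finite product of copies of $C_{p^\infty}$.

Each $D_p$ is the union of a chain that starts at $1$ and has all indices $p$. Multiplying these chains term by term, we get a chain $L=M_0<M_1<\cdots$ with union $M$ and all indices $m$. For $n\ge0$ put $G_n=TM_n\cup TM_nb$. This is a subgroup, because $b$ normalizes every subgroup of $A$ and $b^2\in T$. The chain has all indices $m$, and its union is $\Dic(A,c)$.

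The infinite, finitely generated abelian group $B=T\times L$ has index two in $G_0$. For $p\in\pi$, refine $B>B^p>B^{p^2}>\cdots$ to a chain $B=B_{p,0}>B_{p,1}>\cdots$ with all indices $p$. For $n\ge1$ put
\[
G_{-n}=B_{2,n-1}\cap\bigcap_{p\in\pi\setminus\{2\}}B_{p,n}.
\]
By coprimality, $G_{-n}$ has index $m^n/2$ in $B$, and hence index $m^n$ in $G_0$. The intersection of these subgroups consists of the elements of $T$ whose order is coprime to $m$, so it is trivial. Apply Theorem~\ref{thm:shift}.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Suppose that $G=\Dic(A,c)$ is a $B$-group. By Proposition~\ref{prop:nonminimax}, applied with $C=A$, the group $A$ is minimax. Its torsion subgroup is then a direct factor satisfying the minimal condition, and a complement has finite rank. Hence
\[
A=T\times A_1\times\dots\times A_s,\qquad s\ge1,
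\]
where $T$ is finite and each $A_i$ is either a Pr\"ufer group or a nontrivial indecomposable torsion-free group.

Suppose that $s\ge2$. We find a decomposition $A=K\times\tilde A$ with both factors infinite and $c\in\tilde A$. If some $A_i$ is torsion-free, take $K=A_i$, and let $\tilde A$ be the product of the other factors. Otherwise $A_1$ and $A_2$ are Pr\"ufer groups, and one of them does not contain $c$. Call it $K$. It is divisible, so it has a complement $\tilde A$ containing $c$. In either case $G=K\rtimes\Dic(\tilde A,c)$, contrary to Theorem~\ref{thm:CJ}(2).

Thus $A=T\times M$ with $M=A_1$. If $M$ is a Pr\"ufer group, we are in case (a). Suppose that $M$ is torsion-free, so that $c\in T$. The quotient $G/TM^2$ is the elementary abelian group $M/M^2\times C_2$. If $M\ne M^2$, then some homomorphism $G\to\F_2$ is nonzero on $M$. As $|G:M|=2|T|$ is even, this contradicts Proposition~\ref{prop:odd}. So $M$ is $2$-divisible, and $2$ lies in its spectrum. By Proposition~\ref{prop:absorb}, some prime divisor of $|T|$ lies outside the spectrum, and this prime must be odd. We are in case (b).

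For (1), case (b) is excluded because $A$ has no element of odd prime order. In case (a), $A$ is an infinite locally cyclic $2$-group, so $A\cong C_{2^\infty}$. The converse is \cite[Theorem~1.1]{Sutherland}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(1) If $G$ is virtually abelian, let $C$ be an abelian normal subgroup of finite index. Otherwise $G$ is countable, and we take $C$ from Proposition~\ref{prop:FC}. By Proposition~\ref{prop:nonminimax}, $C/C'$ is minimax. Since $C'$ is finite, every abelian subgroup of $C$ is minimax. By Lemma~\ref{lem:abelian}, one of them has finite index.

(2) By (1), $G$ has a normal subgroup $M\cong\Z^r$ of finite index $e$, with $r\ge1$. Suppose that $g$ has infinite order and is not a product of squares. Then there is a homomorphism $\lambda\colon G\to\F_2$ with $\lambda(g)=1$.

Conjugation by $g$ acts on $M\otimes\Q$ with finite order, and fixes the line spanned by $g^e$. By Maschke's theorem this line has an invariant complement. Let $N$ be the intersection of that complement with $M$. Then $N\cong\Z^{r-1}$ is normalized by $g$, it meets $\langle g\rangle$ trivially, and $N\langle g\rangle$ has finite index in $G$. Put $G_1=N^2\langle g^3\rangle$.

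We claim that $|G:G_1|$ is even. This is clear if $r\ge2$. If $r=1$, then $G$ is virtually cyclic, so it has a finite normal subgroup with quotient $\Z$ or the infinite dihedral group $D_\infty$. In the first case every square-root set is finite, contrary to Theorem~\ref{thm:CJ}(1). In the second, the image of $G_1$ is an infinite cyclic subgroup of $D_\infty$, and so has even index. This proves the claim.

The index is also divisible by $3$, so $q_0=|G:G_1|-1$ is odd and at least $5$. Put $q_1=3^r$. Given $G_n=N^k\langle g^j\rangle$ with $n\ge1$, define
\[
G_{n+1}=\begin{cases}N^{3k}\langle g^{3j}\rangle&\text{if $n$ is odd},\\ N^{k}\langle g^{q_0j}\rangle&\text{if $n$ is even}.\end{cases}
\]
The index $|G_n:G_{n+1}|$ is $q_1$ for odd $n$ and $q_0$ for even $n$. Both $k$ and $j$ tend to infinity, so the intersection of the chain is trivial. The exponent $j$ is always odd, so $\lambda$ is nonzero on every $G_n$. This contradicts Theorem~\ref{thm:switch}.
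\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
An infinite virtually cyclic group maps onto $\Z$ or $D_\infty$. A generator of $\Z$, or of the translation subgroup of $D_\infty$, has infinite order and is not a product of squares. The same is true of any preimage of it. So Theorem~\ref{thm:structure}(2) gives the first assertion.

For the infinite dicyclic group, apply Theorem~\ref{thm:switch} directly, with
\[
q_0=q_1=3,\qquad G_n=\langle a^{3^{n-1}}\rangle\quad(n\ge1),\qquad \lambda(a^kb^j)=k\bmod2 .
\]
Here $|G:G_1|=4$, and $\lambda$ is a homomorphism that takes the value $1$ on the generator of each $G_n$, $n\ge1$. We have $\ell(a^kb^j)=0$ for $1\le j\le3$, and $\ell(a^k)=1+v_3(k)$ for $k\ne0$. So the connection set of Theorem~\ref{thm:switch} is the one in the statement.
\end{proof}

\section{The boundary of the method}\label{s:boundary}

The natural common strengthening of our results is that every infinite $B$-group is a Chernikov group, that is, a finite extension of an abelian group with the minimal condition. We have neither proved nor disproved this. Theorem~\ref{thm:structure}(1) gives it for countable periodic groups. Theorem~\ref{thm:main}(2) gives it for $\Dic(A,c)$ whenever $A$ has no element of odd prime order, and Corollary~\ref{cor:cyclic} gives it, vacuously, for virtually cyclic groups. The following cases are not decided here.

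\begin{enumerate}
\item \emph{Family \textup{(a)} of Theorem~\ref{thm:main}.} We prove no converse beyond Sutherland's group. Our chains cannot exist in these groups, which satisfy the minimal condition on subgroups.
\item \emph{Family \textup{(b)}.} Its simplest member is $\Dic(\Z[1/2]\times C_6,c)$. By contrast, $\Dic(\Z[1/2]\times C_2,c)$ is excluded by Proposition~\ref{prop:absorb}, and $\Dic(\Z[1/3]\times C_2,c)$ by Proposition~\ref{prop:odd}, although neither group $A$ is a direct product of two infinite groups.
\item \emph{Finitely generated groups.} The conclusion of Theorem~\ref{thm:structure}(2) does hold in some infinite groups. An example is $\Z[\omega]\rtimes C_{12}$, where $\omega$ is a primitive cube root of unity and a generator of $C_{12}$ acts as multiplication by $-\omega$. We do not know whether this is a $B$-group.
\item \emph{Uncountable groups.} Theorem~\ref{thm:structure}(1) excludes only those that are virtually abelian.
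\end{enumerate}

\end{document}
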